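\documentclass[preprint,aps,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\nn}{\nonumber}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\mpi}{m_{\pi}}
\newcommand{\GO}{\Gamma_{\rm OPE}}
\newcommand{\GL}{\Gamma_{\rm LD}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Unitarity and the long-distance term in the decay
$X(3872)\to\chi_{c1}\pi^0\pi^0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
XEFT treats the $X(3872)$ as a shallow bound state of charmed mesons. In the decay $X(3872)\to\chi_{c1}\pi^0\pi^0$ an intermediate $D^0\bar D^0$ pair can go on shell. Using the operator product expansion (OPE), Fleming and Mehen concluded that the rate is nevertheless given by a local operator. We show that the OPE gives the shift of the total width, which is smaller than the partial width. The missing term is one half of the $X(3872)\to D^0\bar D^0\pi^0$ rate, weighted by the probability for $D^0\bar D^0\to\chi_{c1}\pi^0$. For a narrow bound state this relation holds for any wave function and any short-distance decay amplitude, and to all orders in elastic $D\bar D$ rescattering. Half of the missing term is an optimal lower bound on the partial width. We evaluate the term analytically at leading order in XEFT, and extend it across the line shape with the $D^{*0}$ width included. It is enhanced by $m_D/\mpi$. For a published estimate of the short-distance matrix element it doubles the leading order ratio of the $\chi_{c1}\pi^0\pi^0$ and $\chi_{c1}\pi^0$ rates.
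\end{abstract}

\maketitle

\section{Introduction}

The $X(3872)$~\cite{Choi} lies so close to the $D^0\bar D^{*0}$ threshold that its long-distance structure is that of a two-meson molecule.\footnote{Charge conjugate states are understood throughout, and we often write $X$ for $X(3872)$.} A recent analysis finds a binding energy $B=160^{+74}_{-57}$ keV~\cite{Ji}. The effective theory for this system, XEFT~\cite{XEFT}, is built from nonrelativistic neutral charmed mesons and pions. Transitions to $\chi_{cJ}$ test the molecular picture because heavy quark symmetry relates them to one another~\cite{DV,FM08}. BESIII has observed $X\to\chi_{c1}\pi^0$~\cite{BES1} and has set a limit on $X\to\chi_{c1}\pi^0\pi^0$~\cite{BES2}.

The subject of this paper is the second of these decays, and the ratio
\bea
R=\frac{\Gamma[X\to\chi_{c1}\pi^0\pi^0]}{\Gamma[X\to\chi_{c1}\pi^0]}\, .
\eea
The three-body decay can proceed in two real steps, $X\to D^0\bar D^0\pi^0$ followed by $D^0\bar D^0\to\chi_{c1}\pi^0$. With static $D$ mesons this puts a double pole inside the phase space. Fleming and Mehen first regulated the pole with the $D^{*0}$ width $\Gamma_*$ and found $R=0.61$~\cite{FM08}. They later analyzed the decay with the operator product expansion (OPE)~\cite{FM11}. The $1/\Gamma_*$ term canceled in the matching, and the XEFT diagram containing the on-shell pair gave no contribution to the imaginary part of the self-energy. This left a local operator and the prediction $R=2.9\times10^{-3}$.

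Other calculations use meson loops with specific vertices. Achasov and Shestakov~\cite{AS24} identified the peak that a triangle singularity produces at the $D^0\bar D^0$ threshold (see also Refs.~\cite{AS19,MO}). Integrating numerically, they obtained a branching fraction of about $10^{-4}$. Box diagrams give about $10^{-3}$~\cite{Dong,Wu}. These loops contain the on-shell pair, but they omit its elastic rescattering, which can be strong~\cite{Guo14,Dai}. They also depend on the wave function at short distances, where it is unknown. Mehen~\cite{Mehen15} explained how loop calculations are related to the OPE for the two-body decays, where no intermediate state is on shell.

The OPE result rests on factorization~\cite{BL06,FM08}. At large separation the wave function is
\bea\label{wf}
\psi(r)=N\,\frac{e^{-\gamma r}}{r}\,,\qquad N^2=\frac{\gamma}{2\pi}\,,\qquad \gamma=\sqrt{2\mu_{DD^*}B}\,,
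\eea
where $\mu_{DD^*}$ is the reduced mass. A short-distance decay rate is the $D^0\bar D^{*0}$ annihilation rate $\sigma v$ times the square of a matrix element that replaces $\psi(0)$,
\bea\label{psi0}
\psi_0=N(\Lambda-\gamma)\,.
\eea
Here $\Lambda$ parametrizes physics outside XEFT. If both decays factorized in this way, $\psi_0$ would cancel in $R$.

We will show that the three-body decay does not factorize, and that instead
\bea
\Gamma[X\to\chi_{c1}\pi^0\pi^0]&=&\GO+\GL\ \geq\ \tfrac12\,\GL\,,\label{main}\\
\GL&=&\frac12\sum_L\int d\Gamma_L[X\to D^0\bar D^0\pi^0]\;P_L(k)\,.\label{mainLD}
\eea
Here $\GO$ is the quantity whose static limit was calculated in Ref.~\cite{FM11}. The pair has relative momentum $k$ and angular momentum $L$, and $P_L=k^2\sigma_L/[(2L+1)\pi]$ is its probability to scatter into $\chi_{c1}\pi^0$. The long-distance term $\GL$ thus contains only observables. The derivation treats the $X$ as narrow, the soft pion as a spectator, and $D^0\bar D^0$ annihilation as weak. It places no restriction on the wave function, on the elastic $D\bar D$ interaction, or on the contributions of charged mesons and contact terms. These do affect $\GO$, so we obtain a model-independent lower bound on the rate and not a model-independent value.

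The argument uses time reversal in the manner of Watson's theorem~\cite{Watson}, and the inequality is of the type known from $K_L\to\mu^+\mu^-$~\cite{Sehgal}. The cancellation of $\GL$ in the total width is related to Schmid's theorem~\cite{Schmid}, whose limitations for inelastic channels are discussed in Refs.~\cite{DSO,GLS}. To our knowledge the relation (\ref{main}) between the partial width and the OPE, the bound for this decay, and the analytic expressions for $\GL$ are new.

Section~\ref{pc} explains why the static approximation misses a leading term. Section~\ref{two} collects the two-body amplitudes. Eqs.~(\ref{main}) and (\ref{mainLD}) are derived in Section~\ref{three}, and $\GL$ is evaluated in Section~\ref{ld}.

\section{Power-counting}\label{pc}

We write $m=m_{D^0}$, $\Delta=m_{D^{*0}}-m=142.0$ MeV and $\delta=\Delta-\mpi=7.04$ MeV. When the $X$ emits a pion of energy $E_1$ and momentum $q$, the remaining $D^0\bar D^0$ pair has
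\bea\label{kin}
k^2=m(\Delta-B-E_1)\,.
\eea
The kinetic energy of its center of mass is smaller than that of the pion by a factor $\mpi/2m$ and is neglected. The pair is on shell for $0<k<k_m$. The pion is then nonrelativistic, with $q=q_m(1-k^2/k_m^2)^{1/2}$, where
\bea
k_m=\sqrt{m(\delta-B)}\approx113\ {\rm MeV},\qquad q_m=\sqrt{2\mpi(\delta-B)}\approx43\ {\rm MeV}.
\eea

XEFT counts $\gamma\sim q_m\sim Q=\mpi v_\pi$, with $v_\pi\approx1/3$. The kinetic energy $Q^2/m$ of the charmed mesons is small compared with $\delta$. It can be dropped from the $D^0\bar D^0$ propagator except in the window $|E_1-\Delta|\lesssim Q^2/m$. Inside that window the static factor $\psi_0/(E_1-\Delta)$ is replaced by a quantity of size $mN/Q$. The integral of its square over the window is of order $mN^2$, which grows with $m$ even though the window shrinks. With the $P$-wave factor the window contributes $mN^2q_m^3$, while the rest of the phase space contributes $\psi_0^2\mpi^2$. We therefore expect
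\bea
\frac{\GL}{\GO}\sim\frac{m}{\mpi}\,v_\pi\,\frac{Q^2}{\Lambda^2}\,.
\eea
This is about 4 for $\Lambda\sim Q$ and about $1/2$ for $\Lambda\sim\mpi$. An expansion of the integrand in $\mpi/m$ cannot produce such a term.

\section{Two-body transitions and the Operator Product Expansion}\label{two}

We use the leading order amplitudes of heavy hadron chiral perturbation theory~\cite{FM08,FM11}. To fix their relative normalization we rederive them in the spin basis of Ref.~\cite{DV}. Let $|J\rangle$ be the $S$-wave meson pair in which heavy quark spin one and light quark spin one are coupled to $J$. Then $|1\rangle$ is the $C$-even $D\bar D^*$ state and $|2\rangle$ is $D^*\bar D^*$. The state $|0\rangle$ is $D\bar D$ with probability $3/4$ and $D^*\bar D^*$ with probability $1/4$.

The $\chi_{cJ}$ couples to $|J\rangle$ with a strength $G$ that is independent of $J$. The $\pi^0$ vertex is $2c\,\vec S\cdot\vec p$, where $\vec S$ is the light quark spin and $c=g/(\sqrt2f_\pi)$. After an energy $\omega$ has been emitted, the static propagator of $|J\rangle$ is, up to a common sign,
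\bea\label{prop}
d_0=\frac{3/4}{\omega-\Delta}+\frac{1/4}{\omega+\Delta}\,,\qquad d_1=\frac1\omega\,,\qquad d_2=\frac1{\omega+\Delta}\,.
\eea

As a tensor in the heavy and light spin indices, $|1,\vec e\,\rangle$ is $\epsilon_{hlk}e_k/\sqrt2$. Up to a phase, $\vec S\cdot\vec p$ maps it to $(p_he_l-\delta_{hl}\,\vec p\cdot\vec e\,)/\sqrt2$. The trace, antisymmetric and symmetric traceless parts of this tensor have $J=0,1,2$. With $\Pi_J$ the corresponding projectors,
\bea\label{spin}
\langle1,\vec e\,'|\,\vec S\cdot\vec p_2\,\Pi_J\,\vec S\cdot\vec p_1\,|1,\vec e\,\rangle
=\frac{2T_1}{3}\,,\quad\frac{T_3-T_2}{4}\,,\quad\frac{T_3+T_2}{4}-\frac{T_1}{6}
\eea
for $J=0,1,2$. Here $T_1=(\vec p_1\cdot\vec e\,)(\vec p_2\cdot\vec e\,')$, $T_2=(\vec p_2\cdot\vec e\,)(\vec p_1\cdot\vec e\,')$ and $T_3=(\vec p_1\cdot\vec p_2)(\vec e\cdot\vec e\,')$.

Let $\Omega=m_X-m_{\chi_{c1}}=361$ MeV, and neglect the recoil of the $\chi_{c1}$. Both $D\bar D^*\to\chi_{c1}\pi^0$ and $D\bar D\to\chi_{c1}\pi^0$ pass through $|1\rangle$ with energy denominator $\Omega$. By Eq.~(\ref{spin}) their squared spin factors are $p^2/6$ and $\frac34\cdot\frac23\,p_0^2$, where $p=335$ MeV and $p_0=172$ MeV are the respective pion momenta. Multiplying by $(2cG/\Omega)^2$ and by the phase space, $p/2\pi$ or $p_0/2\pi$, gives
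\bea\label{sv}
(\sigma v)_{D\bar D^*}=\frac{G^2c^2p^3}{3\pi\Omega^2}\,,\qquad
(\sigma v)_{D\bar D}=\frac{G^2c^2p_0^3}{\pi\Omega^2}\,.
\eea
The intermediate state is far off shell in both reactions, so both are described by local operators. In particular,
\bea\label{G2}
\Gamma[X\to\chi_{c1}\pi^0]=\psi_0^2\,(\sigma v)_{D\bar D^*}\,.
\eea

\section{Three-body decays and the Operator Product Expansion}\label{three}

We first determine what the OPE calculates, without choosing any amplitudes. Let sector $a$ consist of $D^0\bar D^0\pi^0$ and sector $b$ of $\chi_{c1}\pi^0\pi^0$, each together with any channels strongly coupled to it. Their Hamiltonians $H_a$ and $H_b$ are arbitrary. Three operators connect these sectors to each other and to the bound state $|\psi\rangle$ of energy $E$. The operator $U$ takes $|\psi\rangle$ to $a$, and $V$ takes $a$ to $b$. The operator $W$ takes $|\psi\rangle$ directly to $b$, and includes all contact terms and all graphs with closed intermediate channels.

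We work to lowest order in the decay of the $X$ and to second order in the coupling to charmonium, with $W$ of the same order as $VU$. We assume that no $D\bar D$ bound state lies inside the phase space. Such a state would add a cascade decay, for which the expansion in $V$ must be resummed.

Write $G_i^\pm=(E-H_i\pm i0)^{-1}={\cal P}_i\mp i\pi\delta_i$, where $\delta_i=\delta(E-H_i)$. The source of sector $b$ is $|v_+\rangle$, with
\bea
|v_\pm\rangle&=&(W+VG_a^\pm U)|\psi\rangle=|v_P\rangle\mp i|v_A\rangle\,,\nn\\
|v_P\rangle&=&(W+V{\cal P}_aU)|\psi\rangle\,,\qquad |v_A\rangle=\pi V\delta_aU|\psi\rangle\,.
\eea
Define $\Gamma_P=2\pi\langle v_P|\delta_b|v_P\rangle$ and $\Gamma_A=2\pi\langle v_A|\delta_b|v_A\rangle$. Both are nonnegative. For a linearly polarized $X$ we can choose $|\psi\rangle$ to be invariant under time reversal. Then $|v_P\rangle$ and $|v_A\rangle$ are also invariant, so $\langle v_P|\delta_b|v_A\rangle$ is real. The partial width is therefore
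\bea\label{sum}
\Gamma=2\pi\langle v_+|\delta_b|v_+\rangle=\Gamma_P+\Gamma_A\,.
\eea

The contribution of sector $b$ to the self-energy of the $X$ is
\bea
\Sigma=\langle\psi|(W^\dagger+U^\dagger G_a^+V^\dagger)\,G_b^+\,(W+VG_a^+U)|\psi\rangle=\langle v_-|G_b^+|v_+\rangle\,.
\eea
The OPE integrates out sector $b$. The real parts of its coefficients come from ${\cal P}_b$ and describe elastic interactions. The imaginary parts come from $-i\pi\delta_b$. Their contribution to $-2\,\im\Sigma$ is what Ref.~\cite{FM11} identifies with the decay rate:
\bea\label{diff}
\GO\equiv2\pi\,\re\langle v_-|\delta_b|v_+\rangle=\Gamma_P-\Gamma_A\,.
\eea
Comparison with Eq.~(\ref{sum}) gives
\bea\label{identity}
\Gamma=\GO+\GL\,,\qquad\GL=2\Gamma_A\,,\qquad\Gamma\geq\tfrac12\GL\,.
\eea
This is Eq.~(\ref{main}). The choice $W=-V{\cal P}_aU$ satisfies our assumptions and gives $\Gamma_P=0$. The constant $1/2$ therefore cannot be raised without information about $W$.

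To see why $\GL$ is absent from $\im\Sigma$, consider the decay into sector $a$. Absorption changes its source from $U|\psi\rangle$ to $U|\psi\rangle-i\pi V^\dagger\delta_b|v_+\rangle$. Its rate changes by
\bea
4\pi\,\re\big[-i\pi\langle\psi|U^\dagger\delta_aV^\dagger\delta_b|v_+\rangle\big]
=4\pi\,\im\langle v_A|\delta_b|v_+\rangle=-\GL\,.
\eea
The events counted by $\GL$ are removed from $D^0\bar D^0\pi^0$ and leave the total width unchanged. In the three-loop diagram of Ref.~\cite{FM11}, the imaginary part is the sum of the cut through the $(D\bar D)^2$ operator and the two $D^0\bar D^0\pi^0$ cuts. Only the first cut belongs to $\chi_{c1}\pi^0\pi^0$.

Next we express $\GL$ through observables. Use energy-normalized scattering states of $H_a$ and $H_b$, in a basis where time reversal exchanges $|a,{\rm in}\rangle$ and $|a,{\rm out}\rangle$. The decay amplitudes and the $S$ matrix elements are
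\bea
A_a=\sqrt{2\pi}\,\langle a,{\rm out}|U|\psi\rangle\,,\qquad S_{ba}=-2\pi i\,\langle b,{\rm out}|V|a,{\rm in}\rangle\,,
\eea
and $\sqrt{2\pi}\,\langle a,{\rm in}|U|\psi\rangle=A_a^*$. Expanding $\delta_a$ in incoming states and $\delta_b$ in outgoing states, we obtain
\bea\label{SA}
\GL=\frac12\sum_b\Big|\sum_aS_{ba}A_a^*\Big|^2\,.
\eea
This holds to all orders in the interactions within each sector.

Now let the soft pion be a spectator, and neglect other inelasticities of the $D^0\bar D^0$ and $\chi_{c1}\pi^0$ pairs. Then $S_{ba}$ is the two-body $S$ matrix for $D^0\bar D^0\to\chi_{c1}\pi^0$. It conserves the soft pion momentum and the angular momentum of the pair, so different states $a$ do not interfere. The two assignments of the identical pions do not interfere either: the soft pion has $E_1<\Delta$, while the other has $E_2>\Omega-\Delta>\Delta$. Eq.~(\ref{SA}) then becomes Eq.~(\ref{mainLD}), with elastic rescattering included to all orders in $d\Gamma_L$ and $P_L$.

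The same formula shows where the OPE needs no correction. Parity forbids $D^0\bar D^0\to\chi_{c0}\pi^0$, so $\GL=0$ for $\chi_{c0}\pi^0\pi^0$. It also forbids $D^0\bar D^0\to\chi_{c2}\pi^0$ for $L=0$, so for $\chi_{c2}\pi^0\pi^0$ the term starts with the $D$ wave. For $\chi_{cJ}\pi^+\pi^-$ there is no spectator term, because the $D\bar D\pi^\pm$ channels are closed.

It remains to check that $\GO$ reduces to the local result of Ref.~\cite{FM11}. Eqs.~(\ref{prop}) and (\ref{spin}) give the amplitude $(Gc^2\psi_0/\Omega)(u_1T_1+u_2T_2+u_3T_3)$, where $E_1+E_2=\Omega$ and
\bea
u_1&=&2\cG(E_1)-\frac1{E_2}+\frac1{E_2+\Delta}\,,\qquad u_2=u_1|_{1\leftrightarrow2}\,,\nn\\
u_3&=&\frac1{E_1}+\frac1{E_2}+\frac1{E_1+\Delta}+\frac1{E_2+\Delta}\,.
\eea
We have restored recoil in the one propagator that can be singular, replacing $1/(E_1-\Delta)$ by
\bea\label{Gdef}
\cG(E_1)=\frac1{\psi_0}\int\frac{d^3l}{(2\pi)^3}\,\frac{\tilde\psi(l)}{E_1-\Delta+B+(\vec l-\vec p_1/2)^2/m-i0}\,.
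\eea
Here $\tilde\psi$ is the momentum space wave function with a sharp cutoff, and $\psi_0=\int d^3l\,\tilde\psi/(2\pi)^3$. Averaging over spins and angles and dividing by Eq.~(\ref{G2}) gives
\bea\label{Rfull}
R=\frac{c^2}{16\pi^2p^3}\int_{\mpi}^{\Omega-\mpi}\!dE_1\,p_1^3p_2^3\,
\Big[\sum_i|u_i|^2+\frac23\sum_{i<j}\re(u_iu_j^*)\Big]\,.
\eea
By Eq.~(\ref{diff}), $R_{\rm OPE}$ is the real part of the same integral with the complex conjugations removed.

That integrand is analytic. For large $m$, the imaginary part of the denominator in Eq.~(\ref{Gdef}) is $[1+O(1/m)]\,\im E_1$ near $E_1=\Delta-B$. We can therefore move the contour onto a semicircle of fixed radius below this point, and treat $E_2=\Delta-B$ in the same way. On the new contour $\cG=1/(E_1-\Delta+B)+O(1/m)$ uniformly. Hence, as $m\to\infty$ at fixed $\tilde\psi$, $R_{\rm OPE}$ tends to the Hadamard finite part of the static integral. The static integrand agrees term by term with that of Ref.~\cite{FM11}. The contour cannot be moved for $|\cG|^2$, and the difference $2\int dE_1(\im\cG)^2$ grows linearly with $m$.

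To evaluate the finite part, set $\tau=\Omega/2-\mpi$, $Z=\Omega/2+\mpi$, $E_1=\Omega/2+\tau y$ and $y_0=1-(\delta-B)/\tau$. To a few percent we may evaluate the slowly varying factors at $y=0$. Then $p_1p_2=\tau Z\sqrt{1-y^2}$, $\tau u_{1,2}=2/(y_0\pm y)-0.111$ and $\tau u_3=0.786$. Using
\bea
{\rm P}\!\!\int_{-1}^1dy\,\frac{(1-y^2)^{3/2}}{y_0+y}=\pi y_0\Big(\frac32-y_0^2\Big)
\eea
and its derivative with respect to $y_0$, we find
\bea\label{ROPE}
R_{\rm OPE}=\frac{c^2\tau^2Z^3}{16\pi p^3}\,{\cal K}\,,\qquad
{\cal K}=\frac{64}{3}y_0^2-8+0.91\,y_0\Big(\frac32-y_0^2\Big)+0.20\,.
\eea
Ref.~\cite{FM11} matches at $\delta=0$, where $y_0=1$ and ${\cal K}=14.0$. Its phase space integral is $i_1=2\pi\tau^2Z^3{\cal K}/(m_X\Omega^2)$ in our notation. We find $(106\ {\rm MeV})^2$, to be compared with its value $(105\ {\rm MeV})^2$. For the physical $\delta$, ${\cal K}=8.2$.

\section{The long-distance term and the decay rate}\label{ld}

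At leading order in XEFT the wave function is Eq.~(\ref{wf}) and the $D^0\bar D^0$ pair propagates freely. Without the cutoff, Eq.~(\ref{Gdef}) in position space reads $\psi_0\,\cG=mNF$, where
\bea\label{F}
F=\int_0^\infty dr\,e^{-(\gamma-ik)r}\,\frac{\sin br}{br}=\Big\langle\frac1{\alpha-ik}\Big\rangle\,,\qquad b=\frac q2\,.
\eea
The brackets denote the uniform average of $\alpha$ over the segment from $\alpha_-=\gamma-ib$ to $\alpha_+=\gamma+ib$. This is the standard nonrelativistic triangle function~\cite{GLS}. Its absorptive part is
\bea\label{D}
\cD=\frac{F(k)-F(-k)}{2i}=\Big\langle\frac k{\alpha^2+k^2}\Big\rangle
=\frac1{4b}\ln\frac{\gamma^2+(k+b)^2}{\gamma^2+(k-b)^2}\,.
\eea
It involves only momenta $l\leq k+b$, so it is unaffected by any cutoff above that value.

The $S$-wave amplitude for $X\to D^0\bar D^0\pi^0$ is $\sqrt2\,c\,(\vec q\cdot\vec e\,)\,4\pi N\cD/k$, where the $\sqrt2$ comes from the two charge conjugate components~\cite{Voloshin,XEFT}. The phase space is $(q/2\pi)\,k^2dk/(2\pi^2)$, so
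\bea
d\Gamma_0=\frac{8\gamma}{\pi}\,\Gamma_m\,w\,\cD^2\,dk\,,\qquad w=\Big(1-\frac{k^2}{k_m^2}\Big)^{3/2},\qquad\Gamma_m=\frac{c^2q_m^3}{6\pi}\,.
\eea
The quantity $\Gamma_m$ is essentially $\Gamma[D^{*0}\to D^0\pi^0]$. We insert this spectrum and $P_0=mk(\sigma v)_{D\bar D}/2\pi$ in Eq.~(\ref{mainLD}), with $\sigma v$ taken at threshold. The result is
\bea\label{GLD}
\GL=\frac{m\gamma\,(\sigma v)_{D\bar D}}{2\pi^2}\,\Gamma_m\,I\,,\qquad I=4\int_0^{k_m}dk\,k\,w\,\cD^2\,.
\eea
This rate does not contain the unknown matrix element $\psi_0$. In the ratio to Eq.~(\ref{G2}) the coupling $G$ cancels:
\bea\label{RLD}
R=R_{\rm OPE}+\frac3\pi\Big(\frac{p_0}{p}\Big)^3\frac{m\,\Gamma_m}{|\Lambda-\gamma|^2}\,I\,.
\eea
As a check, the same term follows directly from Eq.~(\ref{Rfull}) on writing $|u_i|^2=\re u_i^2+2(\im u_i)^2$. In Ref.~\cite{FM08} the integral over the double pole produced a factor $2\pi/\Gamma_*$, and in Ref.~\cite{FM11} that term was removed. Eq.~(\ref{RLD}) shows that the factor should be replaced by $mI/|\Lambda-\gamma|^2$.

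The width of the $X$ is comparable to its binding energy~\cite{Ji}, so we extend this result to the line shape before evaluating $I$. At an energy $E$ relative to the $D^0\bar D^{*0}$ threshold, a short-distance source produces a wave function proportional to $e^{-\gamma r}/r$, with~\cite{BL07}
\bea
\gamma=\sqrt{-2\mu_{DD^*}(E+i\Gamma_*/2)}\,,\qquad\re\gamma>0\,.
\eea
Its normalization cancels in $R$, and $-E$ replaces $B$ in the kinematics. Let $\tilde F$ denote $F$ with $\gamma\to\gamma^*$. For $k^2<0$ we have $|F|^2=F\tilde F$, and for $k^2>0$,
\bea
|F|^2=\re(F\tilde F)+2\,\im(F\cD^*)\,.
\eea
The product $F\tilde F$ is analytic. With the cutoff in place, the contour argument of Section~\ref{three} turns this term into the same local term as before. Eq.~(\ref{RLD}) therefore holds at each energy, with\footnote{For complex $\gamma$ the dispersive part of $F$ enters $I$. A cutoff then gives corrections of order $\im\gamma/\Lambda$, which are of higher order in XEFT.}
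\bea\label{Igen}
I=\int_0^{k_m}dk\,w\,h\,,\qquad
h=4k\,\im(F\cD^*)=\Big\langle\frac{4k^3-2ik^2(\alpha-\beta)}{(k^2+\alpha^2)(k^2+\beta^2)}\Big\rangle\,.
\eea
Here $\beta$ is averaged independently between $\beta_\pm=\gamma^*\pm ib$. For real $\gamma$ this is Eq.~(\ref{GLD}).

From now on $b$ denotes the threshold value $q_m/2$, and $\rho^2=|\gamma|^2+b^2$. Then $\rho^2/k_m^2$ is of order $\mpi/m$. For $k\gg\rho$ we have $h=4/k+4\,\im\gamma/k^2+O(\rho^2/k^3)$. In the integral of $(w-1)h$ only the first two terms are needed, and the variation of $q$ inside $h$ can be ignored. At fixed $\gamma/b$, both steps make an error of order $(\rho^2/k_m^2)\ln(k_m/\rho)$. To this accuracy,
\bea
\int_0^{k_m}dk\,(w-1)\,h&=&4\ln2-\frac{16}3+(4-3\pi)\frac{\im\gamma}{k_m}\,,\nn\\
\int_0^{k_m}dk\,h&=&4\ln k_m-4\langle f_2\rangle-i\pi\Big\langle\frac{\alpha-\beta}{\alpha+\beta}\Big\rangle-\frac{4\,\im\gamma}{k_m}\,,
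\eea
where $f_n=(\alpha^n\ln\alpha-\beta^n\ln\beta)/(\alpha^2-\beta^2)$.

The averages can be done exactly. If $f=\partial_\alpha\partial_\beta\Phi$, then
\bea\label{avg}
\langle f\rangle=-\frac1{4b^2}\sum_{s,t=\pm}st\,\Phi(\alpha_s,\beta_t)\,.
\eea
For $(\alpha-\beta)/(\alpha+\beta)$ we can take $\Phi=(\alpha^2-\beta^2)\ln(\alpha+\beta)$. For $f_2$, let $x=\ln\alpha-\ln\beta$, so that $2f_2=\ln\alpha+\ln\beta+x\coth x$, and use
\bea\label{rule}
\partial_\alpha\partial_\beta\big[(\alpha\beta)^n\phi(x)\big]=(\alpha\beta)^{n-1}(n^2\phi-\phi'')\,.
\eea
The equation $\phi-\phi''=x\coth x$ is solved by $\phi=-1-\lambda(x)\sinh x$, with $\lambda(x)=\int_0^xdy\,y/\sinh y$. Collecting terms,
\bea\label{Icomplex}
I&=&4\ln(2k_m)-\frac{16}3-\frac{3\pi\,\im\gamma}{k_m}+\frac1{b^2}\sum_{s,t=\pm}st\,\Psi(\alpha_s,\beta_t)
+O\Big(\frac{\rho^2}{k_m^2}\ln\frac{k_m}\rho\Big),\\
\Psi&=&\frac{\alpha\beta}2(\ln\alpha+\ln\beta-3)-\frac{\alpha^2-\beta^2}4\big[\lambda(x)-i\pi\ln(\alpha+\beta)\big]\,.\nn
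\eea
All logarithms are on the principal branch, and $|\im x|<\pi$. For real $\gamma$ we set $\gamma+ib=\rho e^{i\theta}$, and the result becomes
\bea\label{Ireal}
I&\simeq&4\ln\frac{2k_m}\rho+H(\theta)\,,\qquad H(\theta)=\frac23-2\cot\theta\,\big[2\theta+\ell(\theta)\big]\,,\\
\ell(\theta)&=&\int_0^{2\theta}\frac{y\,dy}{\sin y}=2\theta\ln\tan\theta+{\rm Cl}_2(2\theta)+{\rm Cl}_2(\pi-2\theta)\,,\nn
\eea
where ${\rm Cl}_2$ is the Clausen function.

Two consequences follow. First, $R$ varies across the line shape on the scale $b^2/(2\mu_{DD^*})\approx0.24$ MeV, whereas factorization would make it constant on that scale. Second, $\Psi$ remains finite as $\re\gamma\to0$, because its singular logarithms are multiplied by factors that vanish. At $\gamma=0$,
\bea
I\simeq2\ln\frac{8m}{\mpi}+\frac23\approx10\,.
\eea
Thus neither the $D^{*0}$ width nor the binding momentum is needed to make $R$ finite. The recoil of the $D$ meson against the pion is sufficient.

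The first correction to Eq.~(\ref{Ireal}) can have a large coefficient, so we calculate it before giving numbers. For real $\gamma$, substitute $k=k_m\xi/\sqrt{1+\xi^2}$ in Eq.~(\ref{GLD}). The argument of the logarithm in Eq.~(\ref{D}), including the variation of $q$, becomes
\bea
\frac{\xi^2+2\xi\sqrt\varepsilon\sin\vartheta+\varepsilon}{\xi^2-2\xi\sqrt\varepsilon\sin\vartheta+\varepsilon}\,,\qquad
\varepsilon=\frac{\rho^2}{k_m^2+\gamma^2}\,,\quad\sin^2\vartheta=\eta\,\frac{b^2}{\rho^2}\,,\quad\eta=\frac{k_m^2}{k_m^2+\gamma^2}\,.
\eea
This has the form of Eq.~(\ref{D}) with the fixed endpoints $\alpha_\pm=\beta_\pm=\sqrt\varepsilon\,e^{\pm i\vartheta}$. Averaging between these endpoints, we have exactly
\bea
I&=&2\eta^2\Big\langle\frac{\alpha^2j(\alpha^2)-\beta^2j(\beta^2)}{\alpha^2-\beta^2}\Big\rangle\,,\\
j(z)&=&\int_0^\infty\frac{du}{(1+u)^{5/2}(u+z)}=\ln\frac4z-\frac83+z\Big(\frac52\ln\frac4z-\frac{31}6\Big)+O(z^2\ln z)\,.\nn
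\eea
The term of order $z$ requires the average of
\bea
2f_4=(\alpha^2+\beta^2)(\ln\alpha+\ln\beta)+\alpha\beta\,\frac{x\cosh2x}{\sinh x}\,.
\eea
The first part is elementary. The second follows from Eqs.~(\ref{avg}) and (\ref{rule}) with $n=2$ and $\phi=-\frac12\lambda(x)\sinh2x-\frac13x\sinh x-\frac59\cosh x$. With $\zeta=1-\frac43\sin^2\vartheta$ we obtain
\bea\label{Inext}
I&=&\eta^2\Big[2\ln\frac4\varepsilon+H(\vartheta)+\varepsilon H_1+O(\varepsilon^2\ln\varepsilon)\Big]\,,\\
H_1&=&\zeta\Big(10\ln\frac4\varepsilon+1\Big)-10\Big(2\zeta-\frac13\Big)\vartheta\cot\vartheta-5\,\ell(\vartheta)\cot\vartheta\cos2\vartheta\,.\nn
\eea

We take $g=0.54$ and $f_\pi=130$ MeV~\cite{Mehen15}, meson masses from Ref.~\cite{PDG}, and $B=0.16$ MeV. Then $\gamma=17.6$ MeV, $\Gamma_m=36.6$ keV, $\varepsilon=0.0589$ and $\vartheta=0.872$. Eq.~(\ref{Inext}) gives $I=0.953\,(2.61+0.60)\approx3.1$. Substitution in Eqs.~(\ref{ROPE}) and (\ref{RLD}) yields\footnote{With these couplings, matching at $\delta=0$ would give $R_{\rm OPE}=4.2\times10^{-3}$. The value quoted in Ref.~\cite{FM11} lies between this and the value for physical $\delta$.}
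\bea\label{Rnum}
R_{LO}=2.4\times10^{-3}+\frac{27\ {\rm MeV}^2}{(\Lambda-\gamma)^2}\,.
\eea
For $B=0.05$ MeV we find $I=4.6$, and the numerator becomes $42\ {\rm MeV}^2$.

Ref.~\cite{Mehen15} finds that equal couplings of the $X$ to charged and neutral mesons correspond, in the two-body decay, to $\Lambda=126$ MeV in our normalization. The second term of Eq.~(\ref{Rnum}) is then $2.3\times10^{-3}$, and $R_{LO}=4.7\times10^{-3}$. For smaller $\Lambda$ the long-distance term dominates.

The two terms of Eq.~(\ref{Rnum}) are not equally reliable. The first has recoil corrections of order $\Lambda^2/(m\delta)$, which are not small at this $\Lambda$. Charged mesons can also increase it considerably, since they add to the neutral contribution in the three-body decay~\cite{AS24,Wu} and cancel against it in the two-body decay~\cite{Mehen15}. Neither effect alters the bound in Eq.~(\ref{main}). With the leading order $D^0\bar D^0\pi^0$ spectrum and $B=0.16$ MeV, that bound reads
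\bea\label{bound}
\Gamma[X\to\chi_{c1}\pi^0\pi^0]\ \geq\ \frac{m\gamma\,\Gamma_mI}{4\pi^2}\,(\sigma v)_{D\bar D}
\approx0.09\ {\rm keV}\times\frac{(\sigma v)_{D\bar D}}{{\rm GeV}^{-2}}\,.
\eea
With Eq.~(\ref{sv}) and $\Lambda=126$ MeV it becomes $R\gtrsim1.2\times10^{-3}$. These numbers receive the usual higher order XEFT corrections. If $D\bar D$ rescattering is strong, the spectra of Refs.~\cite{Guo14,Dai}, or a measured spectrum, should be used in Eq.~(\ref{mainLD}) together with the physical annihilation cross section.

\section{Conclusion}

We have shown that the OPE for $X(3872)\to\chi_{c1}\pi^0\pi^0$ gives the partial width minus the loss that annihilation causes in $X(3872)\to D^0\bar D^0\pi^0$. Unitarity and time reversal fix that loss in terms of observables, to all orders in elastic $D\bar D$ rescattering. Half of it is an optimal lower bound on the partial width. The corresponding term vanishes for $\chi_{c0}\pi^0\pi^0$ and starts with the $D$ wave for $\chi_{c2}\pi^0\pi^0$.

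At leading order in XEFT we obtained the long-distance term analytically across the line shape. It is enhanced by $m_D/\mpi$, and its ratio to the two-body rate stays finite when the binding energy and the $D^{*0}$ width both vanish. Because it does not contain the short-distance matrix element, that matrix element does not cancel in $R$, and Eq.~(\ref{Rnum}) replaces the earlier leading order prediction. A precise value for the full rate still requires control of the charged meson and short-distance contributions to $\GO$.

\end{document}
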